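\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\st}{\sigma_{\rm t}}
\newcommand{\bp}{\mathbf p}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{frontmatter}

\title{Exact transport coefficients of an ultrarelativistic parton gas
with arbitrary angular scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shear viscosity $\eta$, heat conductivity $\kappa$ and bulk viscosity
$\zeta$ of an ultrarelativistic Boltzmann gas are calculated to all orders of
the Chapman-Enskog polynomial expansion, for a momentum independent cross
section of arbitrary angular shape. The collision matrix is shown to be
tridiagonal. This gives $\eta$ and $\kappa$ as explicit continued fractions
and $\zeta$ as an explicit series. At fixed transport cross section $\st$, all
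three are smallest for grazing and largest for right-angle collisions. In
particular, $0.8435<\eta\st/T<0.8457$ for every angular distribution. The
heat conductivity exceeds its first approximation by $25$ to $28\%$, and the
bulk viscosity by a factor between $2$ and $2.644$. We also obtain the exact
relaxation gap, and the $m^2/T^2$ corrections to $\eta$ and $\kappa$ at every
order.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The transport coefficients of the quark-gluon plasma connect the hydrodynamic
description of heavy-ion collisions with the scattering of partons. In parton
cascades and effective models this connection is often made for a Boltzmann
gas of light particles. The elastic cross section keeps its dependence on the
scattering angle $\theta$, while its energy dependence is frozen at a thermal
scale. For this gas and small $z=m/T$, Mattiello~\cite{Mattiello} found in
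the first order of the Chapman-Enskog method
\be\label{first}
\eta\simeq\frac{4T}{5\st}\Big(1+\frac{z^2}{20}\Big),\qquad
\kappa\simeq\frac{4}{3\st}\Big(1-\frac{z^2}{4}\Big),\qquad
\zeta\simeq\frac{mz^3}{108\,\st},
\ee
where $\st=\int\dd\sigma\,\sin^2\theta$. Here and below, ``order'' counts the
polynomials used to solve the linearized Boltzmann equation. The true
coefficients are those of infinite order.

Higher orders have been studied mainly for isotropic scattering with total
cross section $\sigma$. The first three, with their mass corrections, go back
to Kox, de Groot and van Leeuwen~\cite{Kox}. The general massless collision
brackets are available as multiple sums, which can be evaluated order by
order~\cite{deGroot,Wiranata}. The most complete results are those of Wagner
et al.~\cite{IReD,Wagner}. They derived the isotropic collision matrices in
closed form, found $\zeta=11m^4/(324\,\sigma T^3)$ exactly, and obtained
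$\eta=1.2676\,T/\sigma$ and the diffusion coefficient by numerical inversion.
For anisotropic scattering, applications rely on the lowest
orders~\cite{Plumari,MacKay,Ohanaka}.

Some related problems have been solved exactly. Denicol and Noronha
diagonalized the collision operator for an isotropic cross section
proportional to $1/s$~\cite{DN}. For distributions that are isotropic in
momentum, exact solutions with a constant cross section were found by Bazow et
al.~\cite{Bazow} and extended to anisotropic scattering by Hu~\cite{Hu}. Such
distributions carry neither shear stress nor heat flow.

In the present work we solve the problem behind Eq.~(\ref{first}) at infinite
order, for every angular distribution. We also determine the best possible
bounds on each coefficient in terms of $\st$ alone. Two known tools are
combined. The first is the description of a massless collision as a rotation
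of two spinors, used for scattering amplitudes by Zwiebel~\cite{Zwiebel} and
by Caron-Huot and Wilhelm~\cite{CHW}. The second is the action of such a
rotation on Hermite polynomials, familiar from Kac's model~\cite{Kac}.

Section~\ref{Sec:Theory} derives the collision matrix, the transport
coefficients and the mass corrections. Section~\ref{Sec:Results} contains the
bounds and the application to a screened parton interaction, and
Section~\ref{Sec:Concl} the conclusions. The appendices treat the grazing
limit and the interchange of the massless and infinite-order limits.

\section{Theory}\label{Sec:Theory}

We measure momenta in units of $T$ and work in the rest frame
$u^\mu=(1,\mathbf 0)$, with $E=p^0=(\bp^2+z^2)^{1/2}$. The differential cross
section $\dd\sigma$ includes the symmetry factor for identical particles and
depends only on $\theta$. We assume only that its integral $\sigma$ is finite
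and that $\st>0$. Scattering through a single angle is allowed. Define
\be
\dd\mu_z(p)=e^{-E}\frac{\dd^3p}{4\pi E},\qquad
\langle\phi,\psi\rangle_z=\int\dd\mu_z\,\phi\,\psi,
\ee
and the collision bracket
\be\label{bracket}
B_z[\phi]=\frac14\int\dd\mu_z(p)\,\dd\mu_z(k)\,F\int\dd\sigma\,(\Delta\phi)^2 .
\ee
Here $F=[(p\cdot k)^2-z^4]^{1/2}$ and
$\Delta\phi=\phi(p)+\phi(k)-\phi(p')-\phi(k')$. The bracket vanishes on the
collision invariants $1$ and $p^\mu$.

The Chapman-Enskog integral equations~\cite{deGroot} are equivalent to
\be\label{var}
X=\sup_\phi\big\{2\langle Q,\phi\rangle_z-B_z[\phi]\big\},
\ee
where $\langle\phi,E\phi\rangle_z<\infty$. The coefficient $X$, the source $Q$
and its angular momentum $l$ are
\be\label{sources}
\begin{array}{lll}
X=\eta/T,\quad & Q=p_1p_2, & l=2,\\[2pt]
X=\kappa, & Q=p_1\,[zK_3(z)/K_2(z)-E],\quad & l=1,\\[2pt]
X=\zeta/T, & Q=-\tfrac13z^2(1+\alpha_1E+\alpha_2E^2), & l=0.
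\end{array}
\ee
The $K_j$ are modified Bessel functions, and $\alpha_{1,2}$ are fixed by
$\langle Q,1\rangle_z=\langle Q,E\rangle_z=0$. The approximation of order $r$
restricts $\phi$ to polynomials in $p^\mu$ of degree at most $r+1$.

\subsection{Collision brackets in the ultrarelativistic limit}

In this subsection $z=0$, so that $E=|\bp|$, and we drop the index on $\mu$
and on the scalar product. Let $Y(\bp)$ be a real homogeneous harmonic
polynomial of degree $l$ with unit mean square on the unit sphere. For
$N\ge l$ we use the Laguerre basis
\be
\psi_N=Y(\bp)\,L^{(2l+1)}_{N-l}(E),\qquad
\langle\psi_M,\psi_N\rangle=h_N\delta_{MN},\qquad
h_N=\frac{(N+l+1)!}{(N-l)!}.
\ee
We call $N$ the level. By Laguerre's equation it is the eigenvalue of the
symmetric operator $\cN=-E\nabla^2+\bp\cdot\nabla$. The levels up to $N$, with
all $Y$, span the polynomials in $p^\mu$ of degree at most $N$. Multiplication
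by $p^\mu$ is symmetric and therefore changes the level by at most one. With
$\psi_{l-1}=0$, the Laguerre recurrences read
\begin{align}
E\psi_N&=(2N+2)\psi_N-(N+1-l)\psi_{N+1}-(N+l+1)\psi_{N-1},\label{rec1}\\
\bp\cdot\nabla\psi_N&=N\psi_N-(N+l+1)\psi_{N-1}.\label{rec2}
\end{align}
By rotational invariance it suffices to evaluate $B_0$ on finite sums
$\phi=\sum_Nb_N\psi_N$ with a fixed $Y$.

Write $p^\mu=\lambda^\dagger\tau^\mu\lambda$ and
$k^\mu=\chi^\dagger\tau^\mu\chi$, where $\lambda,\chi\in\mathbb C^2$ and
$\tau^\mu$ are the unit and Pauli matrices. Then $\dd\mu(p)$ is the image of
the Gaussian measure $\pi^{-2}e^{-|\lambda|^2}\dd^4\lambda$, and
$p\cdot k=2|\det(\lambda,\chi)|^2$. A collision with $x=\cos^2(\theta/2)$ is
the rotation~\cite{Zwiebel,CHW}
\be\label{rot}
\lambda'=\sqrt x\,\lambda+\sqrt{1-x}\,e^{i\varphi}\chi,\qquad
\chi'=-\sqrt{1-x}\,\lambda+\sqrt x\,e^{i\varphi}\chi .
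\ee
This formula is covariant. In the center of momentum frame $\lambda$ and
$\chi$ are orthogonal and of equal length, and there it describes a deflection
by $\theta$ with azimuth $\varphi$. In Gaussian averages the phase
$e^{i\varphi}$ can be absorbed into $\chi$.

A function of level $N$ is a polynomial of degree $2N$ in
$\lambda,\bar\lambda$. It is orthogonal to all polynomials of lower degree,
because their phase averages are polynomials in $p^\mu$ of degree below $N$.
It is thus a Hermite polynomial of degree $2N$, and Mehler's formula gives
\be\label{mehler}
\int\dd\mu(k)\,\psi(p')=\big(x^{\cN}\psi\big)(p)
\ee
for every polynomial $\psi$. The average over $\varphi$ is understood.

The symmetries of the collision integral give
\be\label{BA}
B_0[\phi]=\int\dd\sigma\,[A(1)+A(0)-A(x)-A(1-x)],
\ee
where $A(x)=\int\dd\mu(p)\dd\mu(k)\,(p\cdot k)\,\phi(p)\phi(p')$. By
Eq.~(\ref{rot}), $p\cdot p'=(1-x)\,p\cdot k$. The flux factor can therefore be
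attached to the two functions $\phi$, and Eq.~(\ref{mehler}) yields
\be\label{key}
(1-x)A(x)=\sum_{M,N}b_Mb_NG_{MN}(x),\qquad
G_{MN}=\langle p^\mu\psi_M,\,x^{\cN}p_\mu\psi_N\rangle .
\ee

The polynomial $G_{MN}$ contains only powers $x^j$ with $|j-M|\le1$ and
$|j-N|\le1$. It vanishes at $x=1$, since $p^\mu p_\mu=0$. For $|M-N|\ge2$ it
has at most one term, so it is zero. Hence the matrix is tridiagonal. The
remaining elements are fixed by at most two derivatives at $x=1$. The product
rule gives
\be
V^\mu\equiv\cN(p^\mu\psi_N)
=(N+1)p^\mu\psi_N-2u^\mu\psi_N-2\,(\bp\cdot\nabla\psi_N,\;E\nabla\psi_N)^\mu .
\ee
It follows that $p_\mu V^\mu=-2E\psi_N$ and
\be
V^\mu V_\mu=4\psi_N^2-4(N+1)E\psi_N^2+8\psi_N\,\bp\cdot\nabla\psi_N
-4|\bp\times\nabla\psi_N|^2 .
\ee
With Eqs.~(\ref{rec1}), (\ref{rec2}) and $\Lambda=l(l+1)$ we find, at $x=1$,
\begin{align}
x\partial_xG_{MN}&=-2\langle\psi_M,E\psi_N\rangle,\\
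(x\partial_x)^2G_{NN}&=\langle V^\mu,V_\mu\rangle=-4h_N[2N(N+1)+1+\Lambda].
\end{align}
The polynomials with these derivatives are
\begin{align}
G_{N,N+1}&=-2h_N(1-x)(N+l+2)\,x^N,\\
G_{NN}&=2h_N(1-x)\big[(N-\Lambda)x^{N-1}+(N+2+\Lambda)x^N\big].
\end{align}

For any sequence $g_N$ define
\be\label{ladder}
\cE[g;b]=\sum_{N\ge l}h_N\Big[(N+l+2)\,g_N(b_N-b_{N+1})^2
+l^2(g_N-g_{N-1})\,b_N^2\Big].
\ee
Since $(N+l+1)h_{N-1}=(N-l)h_N$, a comparison of coefficients shows that
$A(x)=2\cE[x^N;b]$. Eq.~(\ref{BA}) then gives $B_0=2\cE[g;b]$ with
\be\label{gN}
g_N=\int\dd\sigma\,[1+\delta_{N0}-x^N-(1-x)^N]\equiv\frac{\st}{4}\gamma_N .
\ee
We have $\gamma_0=\gamma_1=0$. Using $4x(1-x)=\sin^2\theta$, the increments
for $N\ge2$ are
\be\label{dN}
d_N\equiv\gamma_N-\gamma_{N-1}=\frac1{\st}\int\dd\sigma\,\sin^2\theta
\Big[\cos^{2N-4}\frac\theta2+\sin^{2N-4}\frac\theta2\Big].
\ee
They are positive and nonincreasing, with $d_2=2$ and $d_3=1$. The complete
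bracket, for every $l$, is the sum of squares
\be\label{B0}
B_0[\phi]=\frac{\st}{2}\,\cE[\gamma;b].
\ee

This form also determines the relaxation gap. From $A(1)$ we read off
$\langle\phi,E\phi\rangle=\cE[1;b]$. For $l\le1$ we can add collision
invariants so that $b_l=\dots=b_2$, which leaves $B_0$ unchanged. Since
$\gamma_N\ge2$ for $N\ge2$, we obtain in all sectors
\be\label{gap}
B_0[\phi]\ge\st\min_{\phi_{\rm c}}
\langle\phi-\phi_{\rm c},E(\phi-\phi_{\rm c})\rangle,
\ee
where $\phi_{\rm c}$ runs over the collision invariants. Equality holds for
$\phi=L^{(2)}_2(E)$, that is, for $l=0$ and $b=(1,1,1,0,\dots)$. At particle
density $n$, the Rayleigh quotient for the decay rate of a homogeneous
perturbation is $nB_0/(2\langle\phi,E\phi\rangle)$. The smallest nonzero rate
is therefore exactly $n\st/2$.

\subsection{Transport coefficients to all orders}

For $z\to0$ the three sources in Eq.~(\ref{sources}) become $p_1p_2$,
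$p_1L_1^{(3)}(E)$ and $-z^2L_2^{(1)}(E)/9$. All have level $2$, and
$\langle Q,Q\rangle$ equals $8$, $8$ and $z^4/27$, respectively. The problem
(\ref{var}) thus reduces to minimizing $\cE[\gamma;b]$ at fixed $b_2$.

Eq.~(\ref{ladder}) is the power dissipated in a ladder of resistors. The
$b_N$ are the potentials, $w_N=(N+l+2)h_N\gamma_N$ are the series conductances
and $v_N=l^2h_Nd_N$ are the conductances to ground. Let $b_N^2/R_N$ be the
minimum, at fixed $b_N$, of the terms with index $N$ or higher. Minimizing over
$b_{N+1}$ gives
\be\label{RN}
\frac1{R_N}=v_N+\frac1{1/w_N+R_{N+1}} .
\ee
In terms of $D_N=1/(h_NR_N)$ this is the continued fraction
\be\label{CF}
\boxed{\;D_N=l^2d_N+\cfrac{N+l+2}{\cfrac1{\gamma_N}+\cfrac{N+1-l}{D_{N+1}}}\;}
\ee
and the minimizer obeys
\be\label{bN}
\frac{b_{N+1}}{b_N}=\frac{(N+1-l)\gamma_N}{D_{N+1}+(N+1-l)\gamma_N}.
\ee
At order $r$ we have $b_{r+2}=0$, so the recursion starts from
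$D_{r+2}=\infty$. Maximizing over $b_2$ gives
$X=2\langle Q,Q\rangle/(\st D_2)$. For $l=0$ all $v_N$ vanish and the
resistances add. We arrive at
\be\label{main}
\boxed{\;
\begin{gathered}
\eta=\frac{16\,T}{\st D_2^{(l=2)}},\qquad
\kappa=\frac{16}{\st D_2^{(l=1)}},\\
\zeta=\frac{2mz^3}{9\st}\sum_{N=2}^{r+1}\frac1{(N+1)(N+2)\gamma_N}.
\end{gathered}\;}
\ee
For $r=1$ one has $D_2=20$ and $12$, and recovers the leading terms of
Eq.~(\ref{first}). The exact coefficients are given by $r=\infty$.
In \ref{App:limit} we prove that these are also the leading terms, as
$z\to0$, of the exact coefficients of the massive gas.

The convergence is uniform in the angular distribution. By Eq.~(\ref{RN}),
$R_N$ increases with $R_{N+1}$ with slope at most one, and
$R_N\le1/w_N+R_{N+1}$. The identity
\be\label{tele}
\frac{2l+1}{(N+l+2)h_N}=\frac1{h_N}-\frac1{h_{N+1}}
\ee
gives $\sum_{M\ge N}1/w_M\le1/[(2l+1)\gamma_Nh_N]$. Hence the value
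$D_2^{[r]}$ at order $r$ satisfies
\be\label{error}
0\le\frac1{D_2^{[\infty]}}-\frac1{D_2^{[r]}}
\le\frac{h_2}{(2l+1)\gamma_{r+2}h_{r+2}}=O(r^{-2l-1}).
\ee
For $l=1,2$ and $r=\infty$ we also have the enclosure
\be\label{enclose}
0\le D_N-l^2d_N-(2l+1)\gamma_N\le\frac{(l+1)^2(N+1-l)}{2l}\,d_{N+1}.
\ee
The left inequality follows from the same sum and holds at every order. For
the right one, insert the trial sequence $b_M=h_N/h_M$, $M\ge N$. Summation by
parts with Eq.~(\ref{tele}) bounds the difference by
$(l+1)^2\sum_{M>N}d_Mh_N/h_M$, and $\sum_{M>N}h_N/h_M=(N+1-l)/(2l)$.

\subsection{Mass corrections}

We now extend the $z^2$ terms of Eq.~(\ref{first}) to any finite order $r$.
Let $l=1$ or $2$, and take the minimizer (\ref{bN}) with $b_2=1$ and no lower
levels. We regard $\phi=Y(\bp)\sum_Nb_NL^{(2l+1)}_{N-l}(p^0)$ as a polynomial
in four independent variables. Since Eq.~(\ref{var}) is stationary, it is
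enough to expand $\langle Q,\phi\rangle_z^2/B_z[\phi]$ at this fixed $\phi$.

The overlap $\langle Q,\phi\rangle_z$ is an energy integral with weight
$(E^2-z^2)^{l+1/2}e^{-E}$. We expand the weight and use
\be
\int_0^\infty\!\dd E\,e^{-E}L_j^{(\alpha)}(E)\,
\{E^{\alpha-1},E^{\alpha-2}\}=\{\Gamma(\alpha),\,(j+1)\Gamma(\alpha-1)\}.
\ee
The change of $zK_3/K_2$ drops out by orthogonality, and
\be\label{overlap}
\frac{\langle Q,\phi\rangle_z}{\langle Q,\phi\rangle_0}
=1-\frac{z^2}8\sum_Na_Nb_N+O(z^4\ln z),
\ee
where $a_N=N-1$ for $l=2$ and $a_N=2N-1$ for $l=1$.

In the bracket, let $s$ be the squared total momentum and
$\beta=(1-4z^2/s)^{1/2}$. A massive pair can be written as
$p+\epsilon(k-p)$ and $k+\epsilon(p-k)$, where $p,k$ are massless and
$\epsilon=(1-\beta)/2$. This map preserves the total momentum and the
scattering angle. The pair measure and the flux each acquire a factor $\beta$,
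and $s$ is restricted to $s>4z^2$. We have $\beta^2s/2=s/2-2z^2$ and
$\epsilon=z^2/s+O(z^4/s^2)$. The thermal distribution of $s$ has a bounded
density, also with polynomial weights. Thus $B_z=B_0+z^2B'+O(z^4\ln z)$, with
\be\label{Bprime}
B'=\int\dd\mu(p)\dd\mu(k)\int\dd\sigma\,
\big[(k-p)^\mu\partial_\mu\phi(p)-2\phi(p)\big]\Delta\phi .
\ee

A Gaussian integration by parts in $\chi$ extends Eq.~(\ref{mehler}) to
\be
\int\dd\mu(k)\,k^\mu\psi_N(p')=2u^\mu x^N\psi_N+(1-x)x^{N-1}(p^\mu\psi_N)_- ,
\ee
where $(\cdot)_-$ is the component of level $N-1$. Integration over $k$ and
$\dd\sigma$ therefore turns $\Delta\psi_N$ into $g_N\psi_N$, and
$k^\mu\Delta\psi_N$ into
$2u^\mu g_N\psi_N-(g_N-g_{N-1})(p^\mu\psi_N)_-$. With
$S_N=\sum_{M\ge N}b_M$ and $U_N=\sum_{M\ge N}S_M$, the remaining scalar
products are
\begin{align}
\langle p^\mu\partial_\mu\phi,\psi_N\rangle&=h_N[Nb_N-(N+l+2)b_{N+1}],\\
\langle\partial_0\phi,\psi_N\rangle&=-h_NS_{N+1},\\
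\langle\partial_\mu\phi,(p^\mu\psi_N)_-\rangle&=h_N[(N-l)S_N+lU_N].
\end{align}
The first two and the time component of the third follow from
Eqs.~(\ref{rec1}), (\ref{rec2}) and
$\partial_EL_j^{(\alpha)}=-\sum_{i<j}L_i^{(\alpha)}$. The spatial components
give the term $lU_N$. Indeed, only the part of $(p^i\psi_N)_-$ with angular
momentum $l-1$ contributes, and it equals
\be
\frac{(N+l+1)(N+l)}{2l+1}\,\partial_iY\,L^{(2l-1)}_{N-l}.
\ee
One then uses $L_j^{(\alpha)}=\sum_{i\le j}(j-i+1)L_i^{(\alpha-2)}$ and the
spherical mean $l(2l+1)$ of $|\nabla Y|^2$. Altogether $B'=-\st\Theta/4$,
where
\be
\begin{split}
\Theta=\sum_{N=2}^{r+1}h_Nb_N\Big\{&\gamma_N\big[(N+2)b_N-(N+l+2)b_{N+1}
+2S_{N+1}\big]\\
&+d_N\big[(N-l)S_N+lU_N\big]\Big\}.
\end{split}
\ee
At order $r$, the values of $\eta$ and $\kappa$ in Eq.~(\ref{main}) are thus
multiplied by $1+\delta z^2+O(z^4\ln z)$, with
\be\label{delta}
\delta=\frac{\Theta}{2h_2D_2}-\frac14\sum_{N=2}^{r+1}a_Nb_N .
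\ee

This coefficient converges as $r\to\infty$. By Eqs.~(\ref{CF}) and
(\ref{bN}), $h_ND_Nb_N$ does not increase with $N$. By Eq.~(\ref{enclose}),
$h_N\gamma_Nb_N$ is then bounded uniformly in $N$ and $r$. Together with
$d_N\le\gamma_N/(N-1)$, this makes the terms of both sums $O(N^{-2l})$, and
dominated convergence applies.

\section{Results}\label{Sec:Results}

The shape of the cross section enters only through the $d_N$. For $N\ge3$ the
function $x^{N-2}+(1-x)^{N-2}$ is convex and symmetric about $x=1/2$, so
\be
2^{3-N}\le d_N\le1 .
\ee
The lower values are attained simultaneously for scattering through
$\theta=\pi/2$. The upper values are approached simultaneously in the grazing
limit $\theta\to0$ at fixed $\st$.

The form $\cE[\gamma;b]$ is nondecreasing in each $d_N$. By Eq.~(\ref{var}),
each transport coefficient is then nonincreasing in each $d_N$. This is
Rayleigh's monotonicity law for the ladder. Hence, \emph{at fixed $\st$, the
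exact values of $\eta$, $\kappa$ and $\zeta$ lie between their grazing and
right-angle values.} Neither bound can be improved: the upper one is attained,
and the lower one is approached because Eq.~(\ref{error}) is uniform.

The grazing values have closed forms, derived in \ref{App:Hahn}. With
\be\label{I}
I_a=\frac1{\sqrt a}+2\sqrt a\sum_{j=1}^\infty\frac{(-1)^j}{(j+\sqrt a)^2}
\ee
they read
\be\label{grazing}
\eta=\frac{2T}{9\st}\,\frac{13-162I_{13}}{1-9I_{13}},\qquad
\kappa=\frac8{\st}\,\frac{1-5I_5}{1-2I_5},\qquad
\zeta=\frac{mz^3}{54\,\st},
\ee
where $I_{13}\approx0.0719990$ and $I_5\approx0.172766$. For other cross
sections, running Eq.~(\ref{CF}) downward from the two ends of
Eq.~(\ref{enclose}) brackets $D_2$. For example, right-angle scattering has
$\gamma_N=4-2^{3-N}$, and starting at $N=8$ gives $18.9209<D_2<18.9211$ for
$l=2$. Table~\ref{tab} collects the values. For every angular distribution,
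\be\label{bounds}
\boxed{\;
\begin{gathered}
0.8435<\frac{\eta\st}T<0.8457,\qquad 1.664<\kappa\st<1.708,\\
2\le\frac{108\,\zeta\st}{mz^3}<2.644 .
\end{gathered}\;}
\ee

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|cccc}
\hline
 & first order & grazing & screened & isotropic & right angle\\
\hline
$d_N$, $N\ge3$ & & $1$ & see text & $\frac{12}{N(N+1)}$ & $2^{3-N}$\\[2pt]
$\eta\st/T$ & $0.8$ & $0.84352$ & $0.8447$ & $0.84505$ & $0.84562$\\
$\kappa\st$ & $1.333$ & $1.664$ & $1.69$ & $1.695$ & $1.708$\\
$108\,\zeta\st/(mz^3)$ & $1$ & $2$ & $2.19$--$2.40$ & $22/9$ & $2.644$\\
\hline
\end{tabular}
\caption{\label{tab}Ultrarelativistic transport coefficients at first order,
and at infinite order for four angular distributions.}
\end{table}

We note three consequences.
\begin{itemize}
\item[{\em i)}] The formula $\eta=0.8446\,T/\st$ is correct to within
$0.13\%$, however anisotropic the scattering is. The first-order value is
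always about $5\%$ too low.
\item[{\em ii)}] The exact heat conductivity is $25$ to $28\%$ above its
first approximation. The exact bulk viscosity is always at least twice its
first approximation.
\item[{\em iii)}] Since $d_2$ and $d_3$ are universal, the second order still
depends on $\st$ only. Eqs.~(\ref{main}) and (\ref{delta}) give for $r=2$
\be
\eta\simeq\frac{36\,T}{43\st}\Big(1+\frac{197}{4644}z^2\Big),\qquad
\kappa\simeq\frac{92}{59\st}\Big(1-\frac{1717}{5428}z^2\Big).
\ee
\end{itemize}

Known special cases provide independent checks. For $r=1$, Eq.~(\ref{delta})
returns the coefficients $1/20$ and $-1/4$ of Eq.~(\ref{first}). For isotropic
scattering $\st=2\sigma/3$, and Table~\ref{tab} gives $\eta=1.2676\,T/\sigma$
and $\zeta=11m^4/(324\,\sigma T^3)$, in agreement with
Refs.~\cite{IReD,Wagner}. For the same cross section, the shear viscosity has
$\delta=0.0424$ at $r=2$ and $\delta=0.0403$ at $r=3$. These are the values of
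Ref.~\cite{Kox}, as tabulated in Ref.~\cite{Wiranata}.

Finally we consider the screened interaction used in Ref.~\cite{Mattiello}.
Its transport cross section corresponds to
\be
\dd\sigma=\sigma\,\frac{\hat z(1+\hat z)}{(1-x+\hat z)^2}\,\dd x,\qquad
\hat z=\frac{M^2}{\hat s},
\ee
with Debye mass $M=1.30\,T$ and $\hat s=17T^2$. The integrals (\ref{dN}) are
elementary and give
\be
d_4,\dots,d_9\approx0.6805,\;0.5208,\;0.4222,\;0.3541,\;0.3039,\;0.2652 .
\ee
The entries for $\eta$ and $\kappa$ in Table~\ref{tab} follow from
Eq.~(\ref{enclose}) at $N=8$. The tail of the series for $\zeta$ is bounded by
using $\gamma_9\le\gamma_N\le4\sigma/\st$. Since $\hat z$ does not depend on
$T$, neither do the correction factors. The leading-order curves of
Ref.~\cite{Mattiello} keep their shape and are multiplied by $1.056$ for
$\eta$, about $1.27$ for $\kappa$, and a factor between $2.19$ and $2.40$ for
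$\zeta$. The ratio of shear viscosity to entropy density quoted there, $0.097$,
becomes $0.102$.

\section{Conclusions}\label{Sec:Concl}

For a massless Boltzmann gas with a momentum independent cross section, the
linearized collision operator is the explicit ladder (\ref{B0}). This gives
the three transport coefficients at all orders, Eq.~(\ref{main}), and the
relaxation gap $n\st/2$. It also identifies grazing and right-angle scattering
as the extreme cases, which leads to the bounds (\ref{bounds}). In particular,
the transport cross section fixes the exact shear viscosity to about one part
in a thousand. This can serve to calibrate parton cascades with such cross
sections.

The $z^2$ coefficient (\ref{delta}) is exact at each order and converges with
the order. We have proved the interchange of $z\to0$ and $r\to\infty$ only for
the leading terms. As in Ref.~\cite{Mattiello}, we have treated one species
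with classical statistics and elastic collisions. Quark-gluon mixtures and
energy dependent cross sections are left for further work.

\appendix

\section{Grazing limit and continuous dual Hahn polynomials}\label{App:Hahn}

In the grazing limit $\gamma_N=N$ for $N\ge2$. The value of $\zeta$ follows
from $\sum_{N\ge2}1/[N(N+1)(N+2)]=1/12$.

For $l=1,2$, let $\tilde D_N$ belong to the auxiliary ladder with
$\gamma_N=N$ and $d_N=1$ for all $N\ge l$. Then $D_2=\tilde D_2+l^2$. For
$l=1$ we also have $\tilde D_1=1+4/(1+1/\tilde D_2)$. With weights $h_N$, the
auxiliary ladder is the quadratic form of $J+l^2$, where
\be
(Jb)_N=N(N+l+2)(b_N-b_{N+1})+(N-1)(N-l)(b_N-b_{N-1}).
\ee
This is the recurrence operator of the continuous dual Hahn polynomials of
degree $N-l$ in $\xi^2$, with parameters $(l+1,-1,l+1)$ and eigenvalue
$(l+1)^2+\xi^2$~\cite[Sec.~9.3]{KLS}. By the orthogonality relation given
there, their normalized measure $\rho$ has a mass $[(l+1)!]^2/(2l+1)!$ at
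$\xi^2=-1$. For $l=1,2$ its density on $\xi>0$ is
\be
\frac{\omega(\xi)}{(2l+1)!\,(1+\xi^2)}\prod_{j=1}^l(j^2+\xi^2)^2,\qquad
\omega(\xi)=\frac{2\pi\xi^2\cosh\pi\xi}{\sinh^2\pi\xi}.
\ee
The decay $e^{-\pi\xi}$ implies Carleman's condition for the Stieltjes moment
problem. The continued fraction therefore converges to
\be
\frac1{\tilde D_l}=\int\frac{\dd\rho}{\xi^2+a},\qquad a=(l+1)^2+l^2 .
\ee

The integrals of $\omega$, $\xi^2\omega$ and $\xi^4\omega$ over $\xi>0$ are
$1$, $1$ and $3$. An integration by parts gives
\be
\int_0^\infty\frac{\omega\,\dd\xi}{\xi^2+a}
=4a\int_0^\infty\frac{\xi\,\dd\xi}{(\xi^2+a)^2\sinh\pi\xi}=I_a .
\ee
The last step uses the $\nu$ derivative of the standard integral
\be
\int_0^\infty\frac{\xi\,\dd\xi}{(\xi^2+\nu^2)\sinh\pi\xi}
=\frac1{2\nu}+\sum_{j\ge1}\frac{(-1)^j}{\nu+j}.
\ee
For $l=1$ we write $1+\xi^2=(\xi^2+5)-4$ and find
$1/\tilde D_1=(1-2I_5)/3$. For $l=2$ we write
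\be
(1+\xi^2)(4+\xi^2)^2=(\xi^2+13)(\xi^4-4\xi^2+76)-972
\ee
and find $1/\tilde D_2=(13-162I_{13})/20$. Substitution in Eq.~(\ref{main})
gives Eq.~(\ref{grazing}).

\section{Massless limit of the exact coefficients}\label{App:limit}

Put $f=e^{-E/2}\phi/\sqrt{4\pi}\in L^2(\mathbb R^3)$ and write
$B_z[\phi]=(f,L_zf)$ and $\langle Q,\phi\rangle_z=(q_z,f)$. For $\zeta$ we
first divide $Q$ by $z^2$. The Cauchy-Schwarz inequality in
Eq.~(\ref{bracket}) gives $0\le L_z\le8\sigma$. By dominated convergence
$q_z\to q_0$ in $L^2$, since $1/|\bp|$ is locally square integrable. Likewise,
the projector $\Pi_z$ on the five collision invariants converges in norm. We
have $\Pi_zq_z=0$, and so
\be\label{Xz}
X=(q_z,(L_z+\Pi_z)^{-1}q_z)
\ee
whenever the inverse is bounded. Polynomials $\phi$ are dense. Hence
Eq.~(\ref{gap}) holds on the whole space, and at $z=0$ Eq.~(\ref{Xz}) is the
limit $r\to\infty$ of Eq.~(\ref{main}). It remains to show that $L_z\to L_0$
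strongly and that the gap is uniform for small $z$.

If $f$ is continuous with compact support, $L_zf$ converges pointwise for
$\bp\ne0$ and is bounded by $Ce^{-|\bp|/2}$. With the uniform bound on $L_z$,
this gives strong convergence.

For the gap, fix the total momentum and expand $\phi(p)+\phi(k)$ in spherical
harmonics in the center of momentum frame. Only even degrees $j$ occur. They
enter the bracket with weights $\int\dd\sigma\,[1-P_j(\cos\theta)]$. For
$j\ge2$ these weights are positive and have a positive limit. Therefore
$L_z\ge cL_z^{\rm iso}$, where $c>0$ does not depend on $z$ and
$L_z^{\rm iso}$ belongs to isotropic scattering with unit cross section.

We claim that $L_z^{\rm iso}$ converges in norm. It consists of three terms.
The first is multiplication by $\int\dd\mu_z(k)F/E$. This tends uniformly to
$2$, because $p\cdot k-z^2\le F\le p\cdot k$ and $E\ge z$. The second comes
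from $\phi(k)$. Its kernel is bounded by $Ce^{-(|\bp|+|\mathbf k|)/2}$ and
converges in the Hilbert-Schmidt norm. The third is the gain term, whose
kernel is a constant times
\be
\frac1{EE'}\int\frac{\dd^3k\,\dd^3k'}{k^0k'^0}\,
s\,e^{-W/2}\,\delta^4(p+k-p'-k'),\qquad W=k^0+k'^0 .
\ee
With $\varrho=|\bp-\bp'|$, the delta function reduces the measure to
$\dd W\dd\varphi/(2\varrho)$ on a subset of $W\ge\varrho$. Also
$s\le4W\min(E,E')$. The kernel thus converges almost everywhere, and for all
$z$ it is bounded by
\be
C\,\frac{(1+\varrho)\,e^{-\varrho/2}}{\varrho\,\max(|\bp|,|\bp'|)} .
\ee
On $\max(|\bp|,|\bp'|)\le R$ this bound is square integrable, which gives
Hilbert-Schmidt convergence there. The remainder has norm $O(1/R)$ by Young's
inequality. This proves the claim.

Together with Eq.~(\ref{gap}), it follows that $L_z+\Pi_z\ge c'>0$ for small
$z$. The inverses in Eq.~(\ref{Xz}) are then uniformly bounded and converge
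strongly. Hence the exact $\eta/T$, $\kappa$ and $\zeta/(Tz^4)$ tend to the
values given by Eq.~(\ref{main}) with $r=\infty$.

\end{document}
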